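\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of the Dirichlet and nonsemimartingale properties\\ of a class of reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Ramanan proved that a reflected diffusion satisfying an $L^p$ continuity condition, with $p>1$, is the sum of a local martingale and a process of zero $p$-variation. They also showed that certain reflected diffusions in cones are Dirichlet processes without being semimartingales. We give short proofs of both theorems. The first needs one moment estimate and the fact that the constraining term is constant while the diffusion is in the interior. The second follows from It\^o's formula for the Euclidean norm and Tanaka's formula. Neither proof uses the Markov property or any result on the variation of the constraining term.
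\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A reflected diffusion can be written as $Z=X+Y$, where $X$ is an It\^o process and the constraining term $Y$ keeps $Z$ in a domain $G$. In the classical Skorokhod problem $Y$ has finite variation. The extended Skorokhod problem of Ramanan \cite{Ram} drops this requirement. It thereby covers the heavy traffic limits of generalized processor sharing queues \cite{RR} and the reflected Brownian motions of Burdzy and Toby \cite{BT}. It also raises two questions: can $Z$ fail to be a semimartingale, and if so, how rough can $Y$ be?

In the plane, the failure of the semimartingale property was proved by Williams \cite{Wil} for wedges and by Burdzy, Kang and Ramanan \cite{BKR} for valley-shaped domains. Kang and Ramanan \cite{KR} answered both questions in arbitrary dimension. Their Theorem 3.1 says that the diffusions in a family called Class $\mathcal A$ are not semimartingales. Their Theorem 3.5, the characterization that gives their paper its title, says that $Y$ has zero $p$-variation whenever an $L^p$ continuity condition holds. For $p=2$ this makes $Z$ a Dirichlet process, in a localized form of F\"ollmer's sense \cite{Fol}. Lakner, Reed and Zwart \cite{LRZ} later used excursion theory to obtain the Dirichlet property for another range of reflection angles in a wedge. The purpose of this paper is to prove the two theorems of \cite{KR} with textbook stochastic calculus alone.

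The first result (Theorem \ref{th-nonsm}) is the failure of the semimartingale property. The proof in \cite{KR} shows that $Y$ has infinite variation by a renewal inequality, scaling, weak convergence and a change of measure, and then identifies the only possible semimartingale decomposition. We assume instead that $Z$ is a semimartingale and apply It\^o's formula to its norm. This makes $1/|Z|$ integrable in time, so $Z$ has no local time at the vertex. One component of $Z$ is then an unreflected, nondegenerate It\^o process that stays nonnegative forever, which is impossible. The ingredients are classical. Lemma \ref{lem-norm} is the smoothing proof of Meyer's theorem on convex functions of semimartingales \cite{Mey,CP}, with the second-order term retained. Lemma \ref{lem-push} adapts the usual proof that a Bessel process of dimension greater than one has no semimartingale local time at zero \cite[Chapter XI]{RY}. For related statements about corners of semimartingale reflected Brownian motions, see \cite{RW} and \cite[Section 3.3]{IK}.

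The second result (Theorem \ref{th-main}) is the zero $p$-variation theorem. From \cite{KR} we take the plan of separating the increments of $Y$ that start near an exceptional set and bounding them by the continuity condition. There the exceptional set consists of the points whose cone of reflection directions contains a line. The other increments are controlled through a sequence of crossing times and a finite variation theorem \cite[Theorem 2.9]{Ram}. We take the whole boundary as the exceptional set. The other increments are then zero, and that half of the argument disappears. Neighborhoods of the whole boundary also appear in \cite{LRZ}, following \cite{KR17}, where they serve to construct the driving Brownian motion.

Section \ref{sec-class} describes the setting and Section \ref{sec-results} states the results, which are proved in Sections \ref{sec-nonsm} and \ref{sec-dir}. Two conditions that are tacit in \cite{KR} are written out here (Remarks \ref{rem-finite} and \ref{rem-pos}). The Appendix, which the proofs do not use, shows that the theorems are false without them.

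\subsection{Notation}

The inner product in $\R^J$ is $x\cdot y$, the coordinate vectors are $e_1,\dots,e_J$, and $\I_A$ is the indicator of $A$. The interior of $G$ is $G^\circ$. For a continuous path $f$ we put
\[
w(f;s,t)=\sup_{u\in[s,t]}|f(u)-f(s)|,\qquad f^{\theta}=f(\cdot\wedge\theta).
\]
We write $[U]$ and $[U,V]$ for the quadratic variation and covariation of continuous semimartingales.

\section{The class of reflected diffusions}\label{sec-class}

\subsection{Equations with reflection}

Let $G\subset\R^J$ be the closure of a connected open set. To each $x\in G$ attach a closed convex cone $d(x)$ with vertex $0$, so that $d(\cdot)$ has a closed graph and $d(x)=\{0\}$ on $G^\circ$.

\begin{defn}
Let $\psi$ be a continuous path with $\psi(0)\in G$. Continuous paths $(\phi,\eta)$ solve the \emph{extended Skorokhod problem} (ESP) for $\psi$ if $\eta(0)=0$, the path $\phi=\psi+\eta$ stays in $G$, and
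\begin{equation}\label{esp}
\eta(t)-\eta(s)\in\overline{\operatorname{co}}\bigcup_{u\in(s,t]}d(\phi(u)),\qquad 0\le s<t,
\end{equation}
where $\overline{\operatorname{co}}$ is the closed convex hull. If every such $\psi$ has exactly one solution, the map $\psi\mapsto\phi$ is the \emph{extended Skorokhod map} (ESM). It is called \emph{Lipschitz} if it is Lipschitz for the supremum norm on each $[0,T]$, and \emph{locally Lipschitz} if this holds on bounded sets of paths.
\end{defn}

Fix Borel coefficients $b:G\to\R^J$ and $\sigma:G\to\R^{J\times N}$, and put $a=\sigma\sigma^T$.

\begin{defn}[{\cite[Definition 2.2]{KR}}]
Let $B$ be an $N$-dimensional Brownian motion for a filtration $\{\F_t\}$ satisfying the usual conditions. A continuous adapted process $Z$ is a \emph{weak solution} of the equation with data $(G,d,b,\sigma)$ if
\[
X(t)=Z(0)+\int_0^tb(Z(s))\,ds+\int_0^t\sigma(Z(s))\,dB(s)
\]
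is well defined and, with $Y=Z-X$, almost surely $(Z,Y)$ solves the ESP for $X$ and
\begin{equation}\label{null}
\int_0^\infty \I_{\partial G}(Z(s))\,ds=0.
\end{equation}
\end{defn}

Since $d(x)=\{0\}$ on $G^\circ$, condition \eqref{esp} gives
\begin{equation}\label{flat}
Y\text{ is constant on every time interval during which }Z\in G^\circ.
\end{equation}

\subsection{Main assumptions}

\begin{ass}\label{as-bd}
The functions $b$ and $\sigma$ are bounded on compact subsets of $G$.
\end{ass}

\begin{ass}\label{as-cont}
There are $p>1$, $q\ge2$ and constants $K_T<\infty$ such that, for $0\le s\le t\le T<\infty$, almost surely
\begin{equation}\label{cont}
\E\bigl[|Y(t)-Y(s)|^p\bigm|\F_s\bigr]\le K_T\,\E\bigl[w(X;s,t)^q\bigm|\F_s\bigr]<\infty.
\end{equation}
\end{ass}

These are Assumptions 3 and 2 of \cite{KR}. Their Assumption 1, that $Z$ is a Markov process, will not be needed.

\begin{remark}\label{rem-finite}
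Finiteness of the right side of \eqref{cont} is automatic for bounded coefficients. It is not displayed in \cite{KR}, where the proof passes to bounded coefficients by localization. An inequality at deterministic times need not survive stopping, so the assumption can be read in two ways: either its right side is finite, or it is imposed on stopped processes. Theorem \ref{th-main} covers both readings. If neither is adopted, the inequality can be vacuous and the conclusion false (Example \ref{ex-finite}).
\end{remark}

\subsection{A motivating class}

\begin{defn}[{\cite[Definition 2.5]{KR}}]\label{def-A}
The data $(G,d,b,\sigma)$ are of \emph{Class $\mathcal A$} if:
\begin{enumerate}
\item the ESM is well defined and Lipschitz;
\item $G$ is a convex cone with vertex $0$, the cone $d(x)$ contains a line exactly when $x=0$, and there is $v\in G$ such that
\begin{equation}\label{cone}
v\cdot x>0\quad\text{and}\quad d(x)\subset v^\perp\qquad\text{for all }x\in G\setminus\{0\};
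\end{equation}
\item $b$ and $\sigma$ are Lipschitz and $\sigma$ is bounded;
\item for some $\lambda>0$,
\begin{equation}\label{ell}
u^Ta(x)u\ge\lambda|u|^2\qquad\text{for all }u\in\R^J,\ x\in G.
\end{equation}
\end{enumerate}
\end{defn}

The generalized processor sharing model has properties 1 and 2, with $G=\R_+^J$ and $v=(1,\dots,1)$; see \cite{Ram}. Class $\mathcal A$ forces $J\ge2$. Indeed, if $J=1$ then $G$ is a half-line and $d(0)=\R$, so both $\phi=\psi$ and $\phi\equiv0$ solve the ESP for $\psi(t)=tv$.

\begin{remark}\label{rem-pos}
The inequality $v\cdot x>0$ is not displayed in the definition in \cite{KR}, but Section 4 of that paper treats it as part of property 2: the set $\{x\in G:v\cdot x=0\}$ is taken to be $\{0\}$, and $\{x\in G:v\cdot x=1\}$ to be compact. It cannot be omitted (Example \ref{ex-pos}).
\end{remark}

\section{Statement of main results}\label{sec-results}

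The first theorem contains Theorem 3.1 of \cite{KR}. It allows any initial distribution and puts no continuity condition on the coefficients or the ESM.

\begin{theorem}\label{th-nonsm}
Let $J\ge2$, let $G$ be a cone with vertex $0$, and suppose that Assumption \ref{as-bd}, \eqref{cone} and \eqref{ell} hold. Then no weak solution $Z$ is a semimartingale. In particular, this applies to all data of Class $\mathcal A$.
\end{theorem}

\begin{defn}
A continuous process $A$ has \emph{zero $p$-variation} if
\[
\sum_{t_i\in\pi^n}|A(t_i)-A(t_{i-1})|^p\longrightarrow0\quad\text{in probability}
\]
for every $T$ and every sequence of deterministic partitions $\pi^n$ of $[0,T]$ whose mesh tends to $0$. We call $Z$ a \emph{Dirichlet process} if $Z-Z(0)$ is the sum of a local martingale and a continuous adapted process of zero $2$-variation.
\end{defn}

The next two statements contain Theorem 3.5 and Corollary 3.6 of \cite{KR}.

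\begin{theorem}\label{th-main}
Let $Z$ be a weak solution and suppose that Assumptions \ref{as-bd} and \ref{as-cont} hold. Then $Y$ has zero $p$-variation. The same is true if Assumption \ref{as-cont} holds only for the stopped pairs $(X^{\theta_k},Y^{\theta_k})$, with a common $p$, for some stopping times $\theta_k\to\infty$.
\end{theorem}

\begin{cor}\label{cor-main}
Under the hypotheses of Theorem \ref{th-main}, $Z-Z(0)$ is the sum of a continuous local martingale and a continuous adapted process of zero $p$-variation. These hypotheses hold with $p=2$ whenever Assumption \ref{as-bd} holds and the ESM is well defined and locally Lipschitz. In particular, every reflected diffusion of Class $\mathcal A$ is a Dirichlet process.
\end{cor}

\section{Failure of the semimartingale property}\label{sec-nonsm}

Assume the hypotheses of Theorem \ref{th-nonsm} and suppose, for a contradiction, that $Z$ is a semimartingale. Then so is $Y=Z-X$.

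We use the local character of the stochastic integral. Let $O$ be relatively open in $G$, and let $U$ be a continuous semimartingale that is constant on every time interval during which $Z\in O$. Then
\begin{equation}\label{local}
\I_O(Z)\,dU=0,\qquad\text{and hence}\qquad \I_O(Z)\,d[U,V]=0
\end{equation}
for every continuous semimartingale $V$. To see this, note that $\{t:Z(t)\in O\}$ is a countable union of intervals. On each of them $[U]$ is constant, being a limit of sums of squared increments. So the martingale part of $U$ is constant there \cite[Proposition IV.1.13]{RY}, and then so is its finite variation part.

\subsection{An integrability estimate}

\begin{lemma}\label{lem-norm}
For every $t$, $\int_0^t|Z(s)|^{-1}\,ds<\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $f_\eps(x)=(|x|^2+\eps^2)^{1/2}$. Its Hessian $f_\eps^{-1}(I-f_\eps^{-2}xx^T)$ is nonnegative definite and has trace at least $(J-1)/f_\eps\ge1/f_\eps$. By \eqref{flat} and \eqref{local}, $d[Z_i,Z_j]=a_{ij}(Z)\,ds$ on $\{Z\in G^\circ\}$. It\^o's formula and \eqref{ell} now give
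\begin{align*}
f_\eps(Z(t))-f_\eps(Z(0))-\int_0^t\nabla f_\eps(Z)\cdot dZ
&=\frac12\sum_{i,j}\int_0^t\partial_{ij}f_\eps(Z)\,d[Z_i,Z_j]\\
&\ge\frac\lambda2\int_0^t\frac{ds}{f_\eps(Z(s))}.
\end{align*}
Here we discarded the times at which $Z\in\partial G$. They contribute a nonnegative amount to the second-order term, by convexity, and have Lebesgue measure zero, by \eqref{null}.

Let $\eps\downarrow0$. The gradients $\nabla f_\eps$ are bounded by $1$ and converge pointwise. By dominated convergence for stochastic integrals \cite[Theorem IV.2.12]{RY}, the left side converges in probability to a finite limit. The last integral increases to $\int_0^t|Z(s)|^{-1}ds$.
\end{proof}

\subsection{No push at the vertex}

Put $R=v\cdot Z$. Since $G$ is a closed cone, \eqref{cone} and compactness of the unit sphere give $c>0$ with $v\cdot x\ge c|x|$ on $G$. Thus $R\ge c|Z|$.

\begin{lemma}\label{lem-push}
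Almost surely, $R=v\cdot X$.
\end{lemma}

\begin{proof}
By \eqref{esp} and \eqref{cone}, $v\cdot Y$ is constant on every time interval during which $Z\ne0$. So \eqref{local} shows that
\[
dR=d(v\cdot X)\quad\text{and}\quad d[R]=v^Ta(Z)v\,ds\qquad\text{on }\{R>0\}.
\]
Let $\ell^x_t$ be the local time of $R$, in its version that is right-continuous in $x$ \cite[Theorem VI.1.7]{RY}. The path $a(Z)$ is bounded on $[0,t]$, so the occupation times formula \cite[Corollary VI.1.6]{RY} and Lemma \ref{lem-norm} give
\[
\int_0^\infty\frac{\ell_t^x}{x}\,dx=\int_0^t\I_{\{R>0\}}\frac{v^Ta(Z)v}{R}\,ds<\infty.
\]
Right-continuity forces $\ell^0_t=0$. Tanaka's formula \cite[Theorem VI.1.2]{RY} for $R=R^+$ therefore reads
\[
R(t)=R(0)+\int_0^t\I_{\{R>0\}}\,dR=R(0)+\int_0^t\I_{\{R>0\}}\,d(v\cdot X).
\]
By \eqref{null}, $R>0$ at almost all times. As $X$ is an It\^o process, the indicator may be dropped, and the right side equals $v\cdot X(t)$.
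\end{proof}

\subsection{Proof of Theorem \ref{th-nonsm}}

Choose $m$ with $\Prob(R(0)<m)>0$, and let $\tau=\inf\{t:R(t)\ge m\}$. Before $\tau$, the process $Z$ lies in the compact set $\{x\in G:v\cdot x\le m\}$. By Assumption \ref{as-bd} and \eqref{ell}, there is $\kappa>0$ with
\[
\tfrac12\kappa^2\,v^Tav-\kappa\,v\cdot b\ge1
\]
on that set. Since $R=v\cdot X$ and $R\ge0$, It\^o's formula gives
\[
1\ge\E\bigl[e^{-\kappa R(t\wedge\tau)}-e^{-\kappa R(0)}\bigr]\ge e^{-\kappa m}\,\E[t\wedge\tau].
\]
Let $t\to\infty$. Then $\tau<\infty$ almost surely, and $\E e^{-\kappa R(\tau)}\ge\E e^{-\kappa R(0)}$ by bounded convergence. But $R(\tau)=R(0)\vee m$ is at least $R(0)$, and is strictly larger with positive probability. This is a contradiction. \qed

\section{The Dirichlet process property}\label{sec-dir}

This section is independent of the previous one. Of the properties of the reflection, the proof of Theorem \ref{th-main} uses only \eqref{null} and \eqref{flat}.

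\subsection{Proof of Theorem \ref{th-main}}

Fix $T$, partitions $\pi^n=\{t_i\}$ of $[0,T]$ with mesh tending to $0$, and $\delta,\eps,m>0$. Write
\[
\Delta_iY=Y(t_i)-Y(t_{i-1}),\qquad w_i(f)=w(f;t_{i-1},t_i),\qquad \rho(t)=1\wedge\operatorname{dist}(Z(t),\partial G).
\]
Let $W=w(X;0,T)^q$. Define a stopping time by $\zeta=\inf\{t:|Z(t)|\ge m\}$ on the event $\{\E[W\mid\F_0]\le m\}$, and by $\zeta=0$ off that event. Then $\E[W\I_{\{\zeta>0\}}]\le m$. Since $Z$ is continuous and $\E[W\mid\F_0]<\infty$, we also have $\Prob(\zeta\le T)\to0$ as $m\to\infty$. Put
\[
A_i=\{\zeta>t_{i-1},\ \rho(t_{i-1})\le\eps\}\in\F_{t_{i-1}},\qquad S_n=\sum_i\I_{A_i}|\Delta_iY|^p.
\]

\emph{Increments that start away from the boundary vanish.}
Almost surely, for all large $n$, the continuous path $\rho$ oscillates by at most $\eps$ on each interval of $\pi^n$. Then $\rho(t_{i-1})>\eps$ implies $Z\in G^\circ$ on $[t_{i-1},t_i]$, so $\Delta_iY=0$ by \eqref{flat}. On $\{\zeta>T\}$ we thus have $\sum_i|\Delta_iY|^p=S_n$ for all large $n$. By Markov's inequality,
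\begin{equation}\label{split}
\limsup_n\Prob\Bigl(\sum_i|\Delta_iY|^p>\delta\Bigr)\le\Prob(\zeta\le T)+\frac1\delta\limsup_n\E S_n.
\end{equation}

\emph{The others are bounded by the time spent near the boundary.}
On $A_i$ we have $w_i(X)=w_i(X^\zeta)$ unless $t_{i-1}<\zeta<t_i$, and this happens for at most one $i$. Hence \eqref{cont} gives
\[
\frac{\E S_n}{K_T}\le\E\sum_i\I_{A_i}w_i(X)^q
\le\sum_i\E\bigl[\I_{A_i}w_i(X^\zeta)^q\bigr]+\E\Bigl[\I_{\{\zeta>0\}}\max_iw_i(X)^q\Bigr].
\]
The last term tends to $0$ by dominated convergence, because $X$ is continuous and $w_i(X)^q\le2^qW$.

The coefficients of $X^\zeta$ are bounded, by Assumption \ref{as-bd}. Since $A_i\in\F_{t_{i-1}}$ and $q\ge2$, the Burkholder--Davis--Gundy inequality gives
\[
\E\bigl[\I_{A_i}w_i(X^\zeta)^q\bigr]\le C\,\Prob(A_i)(t_i-t_{i-1})^{q/2}\le C'\,\Prob(A_i)(t_i-t_{i-1}),
\]
where $C$ and $C'$ do not depend on $n$, $i$ or $\eps$. Let $s_n$ be the last point of $\pi^n$ not exceeding $s$. Then $\rho(s_n)\to\rho(s)$, so the reverse Fatou lemma yields
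\[
\limsup_n\E S_n\le K_TC'\limsup_n\E\int_0^T\I_{\{\rho(s_n)\le\eps\}}\,ds
\le K_TC'\,\E\int_0^T\I_{\{\rho(s)\le\eps\}}\,ds.
\]
By \eqref{null}, the right side tends to $0$ as $\eps\downarrow0$. Letting $\eps\downarrow0$ and then $m\to\infty$ in \eqref{split} proves that $Y$ has zero $p$-variation.

For the last assertion, run the same argument with $(X^{\theta_k},Y^{\theta_k})$ in place of $(X,Y)$, leaving $Z$ unchanged. Stopping preserves \eqref{flat} and the bounds on the coefficients, so $Y^{\theta_k}$ has zero $p$-variation. It agrees with $Y$ on $[0,T]$ when $\theta_k\ge T$, and the probability of this event tends to $1$. \qed

\subsection{Proof of Corollary \ref{cor-main}}

The local martingale is $\int_0^\cdot\sigma(Z)\,dB$, and the remainder is $Y+\int_0^\cdot b(Z)\,ds$. The drift integral has locally Lipschitz paths, so it has zero $p$-variation for $p>1$. By Theorem \ref{th-main} and Minkowski's inequality, so does the remainder.

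Now let the ESM be locally Lipschitz. If $(\phi,\eta)$ solves the ESP for $\psi$, then the stopped pair $(\phi^s,\eta^s)$ solves it for $\psi^s$, because every cone $d(x)$ contains $0$. For $s\le t\le T$, the uniform distance between $\psi^t$ and $\psi^s$ is $w(\psi;s,t)$. Therefore
\[
|\eta(t)-\eta(s)|\le(L+1)\,w(\psi;s,t)\qquad\text{whenever }\sup_{[0,T]}|\psi|\le k,
\]
where $L$ is the Lipschitz constant for such paths. Take $\theta_k=\inf\{t:|X(t)|+|Z(t)|\ge k\}$ and apply this bound to $\psi=X^{\theta_k}$; on $\{\theta_k=0\}$ both sides are zero. It follows that $(X^{\theta_k},Y^{\theta_k})$ satisfies \eqref{cont} with $p=q=2$. The right side is finite because $X^{\theta_k}$ has bounded coefficients. \qed

\appendix
\section{Appendix: The two tacit conditions are needed}

\begin{example}[Finiteness in Assumption \ref{as-cont}]\label{ex-finite}
Let $C\subset[0,1]$ be the Cantor set and $\gamma$ the Cantor function, extended by constants to $\R$. Let $h(x)=\sin(1/x)/\log(2/x)$ on $(0,1]$, with $h(0)=0$, and put $f=h\circ\gamma$. Then $f$ is continuous and locally constant off $C$. For every $p$ and $n$, the sums $\sum_i|f(t_i)-f(t_{i-1})|^p$ over partitions of $[0,1/n]$ are unbounded. So $f$ does not have zero $p$-variation for any $p$. Take
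\[
G=\{x\in\R^3:x_2\ge f(x_1)-\operatorname{dist}(x_1,C)\},\qquad d(x)=\R e_2\ \text{ on }\partial G.
\]
With $g=\sinh\circ\sinh$ and a one-dimensional Brownian motion $B$, let $Z(t)=(t,f(t),g(B(t)))$. This Markov process is on $\partial G$ exactly when $t\in C$. It is a weak solution for the smooth coefficients
\[
b(x)=\bigl(1,0,\tfrac12g''(g^{-1}(x_3))\bigr),\qquad\sigma(x)=\bigl(0,0,g'(g^{-1}(x_3))\bigr)^T,
\]
and $Y=(0,f,0)$. Since $g$ grows doubly exponentially, $\E[w(X;s,t)^q\mid\F_s]=\infty$ whenever $s<t$. The first inequality in \eqref{cont} thus holds for all $p$ and $q$, yet $Y$ has zero $p$-variation for no $p$.
\end{example}

\begin{example}[Positivity in \eqref{cone}]\label{ex-pos}
Let $G=\{x\in\R^3:|x_1|\le x_2,\ |x_3|\le x_2\}$. Let $d(x)$ be generated by $e_1$ if $x_1=-x_2$, by $-e_1$ if $x_1=x_2$, and by $e_2$ if $|x_3|=x_2$. These cones are orthogonal to $e_3$, and only $d(0)$ contains a line. The ESP is solved one coordinate at a time:
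\[
\eta_3=0,\qquad\eta_2(t)=\sup_{s\le t}\bigl(|\psi_3(s)|-\psi_2(s)\bigr)^+,
\]
and $\phi_1$ is $\psi_1$ reflected in the moving interval $[-\phi_2,\phi_2]$. By \cite[Theorem 2.6]{BKR}, the last problem has a unique solution, given by suprema and infima of $\psi_1\pm\phi_2$. So the ESM is Lipschitz. The linear map $x\mapsto(x_1,x_2-x_3,x_3)$ fixes $e_1$ and $e_2$ and sends $(0,1,1)\in G$ to $e_3$. After this change of coordinates, the data with $b=0$ and $\sigma=I$ meet every requirement of Definition \ref{def-A} with $v=e_3$, except $v\cdot x>0$.

Return to the original coordinates, and let $Z=B+Y$ be the image under the ESM of a standard Brownian motion started at $0$. We show that $Z$ is a semimartingale. The coordinate $Z_2$ dominates the independent reflected Brownian motions $|B_3|$ and $B_2-\min_{[0,\cdot]}B_2$. So $\sqrt2\,Z_2$ dominates a two-dimensional Bessel process. Hence $Z_2(t)>0$ for $t>0$, and $\int_0^Tdt/Z_2<\infty$. On $[s,T]$ with $s>0$ the barriers $\pm Z_2$ stay apart, so $Y_1$ has finite variation there.

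On $G\setminus\{0\}$, the function $F(x)=x_1^2/x_2$ has bounded gradient and satisfies $0\le F\le x_2$, $\partial_2F\le0$ and $\Delta F\le4/x_2$. Also $\partial_1F=\pm2$ on the faces $x_1=\pm x_2$. It\^o's formula gives
\[
2\operatorname{Var}_{[s,T]}Y_1\le F(Z(s))+\int_s^T\nabla F(Z)\cdot dB+2\int_s^T\frac{dt}{Z_2},
\]
where $\operatorname{Var}$ is total variation. The right side stays bounded as $s\downarrow0$, so $Y$ has finite variation on $[0,T]$ and $Z$ is a semimartingale. Finally, \eqref{null} follows from the occupation times formula for $Z_2\pm Z_1$ and $Z_2\pm Z_3$, each of which has quadratic variation $2t$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKR} K. Burdzy, W. Kang and K. Ramanan (2009). The Skorokhod problem in a time-dependent interval. \emph{Stochastic Process. Appl.} \textbf{119}, 428--452.

\bibitem{BT} K. Burdzy and E. Toby (1995). A Skorohod-type lemma and a decomposition of reflected Brownian motion. \emph{Ann. Probab.} \textbf{23}, 586--604.

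\bibitem{CP} E. Carlen and P. Protter (1992). On semimartingale decompositions of convex functions of semimartingales. \emph{Illinois J. Math.} \textbf{36}, 420--427.

\bibitem{Fol} H. F\"ollmer (1981). Dirichlet processes. In \emph{Stochastic Integrals}, Lecture Notes in Math. \textbf{851}, 476--478. Springer.

\bibitem{IK} T. Ichiba and I. Karatzas (2020). Degenerate competing three-particle systems. arXiv:2006.04970.

\bibitem{KR} W. Kang and K. Ramanan (2010). A Dirichlet process characterization of a class of reflected diffusions. \emph{Ann. Probab.} \textbf{38}, 1062--1105. arXiv:1010.2106.

\bibitem{KR17} W. Kang and K. Ramanan (2017). On the submartingale problem for reflected diffusions in domains with piecewise smooth boundaries. \emph{Ann. Probab.} \textbf{45}, 404--468.

\bibitem{LRZ} P. Lakner, J. Reed and B. Zwart (2016). A Dirichlet process characterization of RBM in a wedge. arXiv:1605.02020.

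\bibitem{Mey} P.-A. Meyer (1976). Un cours sur les int\'egrales stochastiques. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. \textbf{511}, 245--400. Springer.

\bibitem{Ram} K. Ramanan (2006). Reflected diffusions defined via the extended Skorokhod map. \emph{Electron. J. Probab.} \textbf{11}, 934--992.

\bibitem{RR} K. Ramanan and M. I. Reiman (2003). Fluid and heavy traffic diffusion limits for a generalized processor sharing model. \emph{Ann. Appl. Probab.} \textbf{13}, 100--139.

\bibitem{RW} M. I. Reiman and R. J. Williams (1988). A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields} \textbf{77}, 87--97.

\bibitem{RY} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem{Wil} R. J. Williams (1985). Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{69}, 161--176.

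\end{thebibliography}

\end{document}
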